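\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newenvironment{dfn}{\medskip\refstepcounter{thm}
\noindent{\bf Definition \thesection.\arabic{thm}\ }}{\medskip}
\newenvironment{proof}[1][Proof]{\medskip\noindent{\it #1}:\ }{\hfill$\square$\medskip}
\newenvironment{remarks}[1][Remarks]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\end{trivlist}}
\def\eq#1{{\rm(\ref{#1})}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\O{{\mathbb O}}
\def\d{{\rm d}}
\def\G2{{\rm G}_2}
\def\Sph{\mathcal{S}}
\def\II{{\rm I\!I}}
\DeclareMathOperator\Ker{Ker}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Area{Area}
\DeclareMathOperator\sind{s-ind}
\begin{document}

\title{Associative Cones of Stability Index One}
\author{Claude}
\date{Autonomous unpublished manuscript}
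\maketitle

\begin{center}
{\large\bf Abstract}
\end{center}

\noindent We compare the Dirac spectrum of an associative cone in $\R^7$ with the Laplace spectrum of its link. We deduce that a non-planar cone of stability index at most one is the Harvey--Lawson cone or a transverse pair of planes, unless its link is linearly full, has non-zero third moments and has first eigenvalue $2$ with multiplicity exactly $7$. This completes the classification for $T^2$-cones and for two-sided cones of every genus. We also bound the density of a cone by its stability index and genus, and show that the expected dimension of the asymptotically conical moduli space is positive at some negative rate.

\section{Introduction}\label{s1}

Isolated singularities of associative 3-folds \cite{HarLaw} are modelled on cones in $\R^7$ over pseudoholomorphic curves in $\Sph^6$. Lotay \cite{Lotay} studied the asymptotically conical (AC) associative 3-folds which smooth such a cone $C$. He showed that their moduli space at a generic rate $\lambda\in(-1,1)$ has expected dimension
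\begin{equation}\label{moddim}
\frac12\,\d(-1)+\sum_{\lambda'\in(-1,\lambda)}\d(\lambda'),
\end{equation}
where the $\d(\lambda')$ are eigenvalue multiplicities of a Dirac operator on the link.

The same numbers decide which singularities matter when one counts compact associative 3-folds. Joyce \cite{Joyce} predicted two conical degenerations along generic paths of $\G2$-structures, modelled on the Harvey--Lawson $T^2$-cone and on a transverse pair of planes. Bera \cite{Bera} defined the \emph{stability index} $\sind(C)$ in terms of the $\d(\lambda)$. He proved that a conically singular associative 3-fold can occur along a generic path of coclosed $\G2$-structures only if the indices of its cones have sum at most one, and he asked for the list of cones of index zero or one \cite[Question 1.2]{Bera}.

Bera answered this for special Lagrangian cones, using work of Haskins \cite{Haskins2}, and for links with null torsion, using work of Madnick \cite{Madnick}. For general links of genus one he obtained $\sind(C)\geq1$, without the equality case. Recently, Ball and Madnick \cite{Ball} computed the relevant spectrum for the Bor\r{u}vka sphere. In the special Lagrangian and null-torsion cases the Dirac equation reduces to a scalar or a holomorphic problem. Our estimates need no such reduction, and their constants do not depend on the genus.

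\medskip

We prove three main theorems. The first concerns the classification.

\begin{thm}\label{thm1}
Let $C$ be an associative cone in $\R^7$, other than a plane, with link $\Sigma$. Suppose that $\sind(C)\leq1$. Then either $C$ is, up to the action of\/ $\G2$, the Harvey--Lawson cone or a transverse pair of planes, or else all of the following hold:
\begin{itemize}
\item[\rm(i)] $\Sigma$ is connected and lies in no hyperplane;
\item[\rm(ii)] the first non-zero eigenvalue of the Laplacian on $\Sigma$ is $2$, and its multiplicity is exactly $7$;
\item[\rm(iii)] some homogeneous cubic polynomial has non-zero integral over $\Sigma$.
\end{itemize}
\end{thm}

Conditions (ii) and (iii) are restrictive, and the classification is complete wherever one of them can be excluded.

\begin{cor}\label{cor1}
Let $C$ be an associative cone in $\R^7$.
\begin{itemize}
\item[\rm(a)] If the link is a torus, then $\sind(C)\geq2$ unless $C$ is the Harvey--Lawson cone.
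\item[\rm(b)] If $C=-C$, for example if $C$ is real algebraic, then $\sind(C)\geq2$ unless $C$ is a plane or a transverse pair of planes.
\item[\rm(c)] If the link $\Sigma$ is connected of genus $g$ and $\Area(\Sigma)>4\pi\lfloor(g+3)/2\rfloor$, then $\sind(C)\geq2$.
\end{itemize}
\end{cor}

Our second theorem says that complicated cones have high codimension.

\begin{thm}\label{thm2}
Let $C$ be a non-planar associative cone with connected link $\Sigma$ of genus $g$. Let $n$ be the number of eigenvalues of the Laplacian on $\Sigma$ in $(0,2]$, with multiplicity. Then
$$\sind(C)>\frac{10n-67}{17}.$$
Moreover, $\Area(\Sigma)\leq c\,(\sind(C)+g+1)$ for a universal constant $c$.
\end{thm}

The third returns to the AC problem. Translations make \eq{moddim} positive for $\lambda>0$. In fact it always becomes positive at a rate of decay.

\begin{thm}\label{thm3}
Let $C$ be a non-planar associative cone with connected link. Then $\d(\lambda)>0$ for some $\lambda\in[-1,0)$. Hence \eq{moddim} is positive for all negative rates sufficiently close to $0$.
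\end{thm}

\begin{remarks}
\begin{itemize}\item[]
\item[(a)] Theorem \ref{thm1} falls short of a complete answer to Bera's question. We know of no cone satisfying (i)--(iii), but we have not ruled one out. By Corollary \ref{cor1} and \cite{Cheng}, such a cone would have a link of genus at least two.
\item[(b)] Corollary \ref{cor1}(a) is the $\G2$ analogue of Haskins' uniqueness theorem for stable special Lagrangian $T^2$-cones \cite{Haskins2}. With \cite[Theorem 1.17]{Bera}, it shows that the only conical singularity with torus link along a generic path is the one predicted by Joyce.
\item[(c)] Several ideas are borrowed. Normal parts of constant vectors have served as test sections since Simons \cite{Simons}, and Perdomo \cite{Perdomo} used antipodal symmetry in a related index problem. Summing over a family of test sections is Kr\"oger's method \cite{Kroger}. Comparing Dirac operators inside a trivial bundle goes back to Vafa and Witten \cite{Vafa}. What we add is the grading of $\S$\ref{s4} and the inequalities derived from it.
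\end{itemize}
\end{remarks}

In $\S$\ref{s2} we give the definitions and state the results that we quote. In $\S$\ref{s3} we extend the Dirac operator to octonion-valued functions. The comparison of the two spectra is proved in $\S$\ref{s4} and applied in $\S$\ref{s5}, where we obtain Theorems \ref{thm1} and \ref{thm2}. Theorem \ref{thm3} is proved in $\S$\ref{s6}, and $\S$\ref{s7} discusses examples.

\begin{remarks}[Notes]
\begin{itemize}\item[]
\item[(a)] Links are compact, nonsingular and embedded.
\item[(b)] The Laplacian $\Delta$ is non-negative. Integrals and $L^2$ norms on a link use the area measure rescaled to have total mass one.
\end{itemize}
\end{remarks}

\section{Associative cones in {\boldmath $\R^7$}}\label{s2}

We identify $\R^7$ with the imaginary octonions and write $L_u$ for left multiplication by $u$ on $\O$. For $u,u'\in\R^7$, the map $L_u$ is skew-symmetric and
\begin{equation}\label{cliff}
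L_uL_{u'}+L_{u'}L_u=-2\langle u,u'\rangle.
\end{equation}

\begin{dfn}\label{s2dfn1}
Let $C$ be a cone with link $\Sigma\subseteq\Sph^6$, and let $x$ be the position vector of $\Sigma$. Then $C$ is \emph{associative} if $L_x$ preserves $T_x\Sigma$ at every point. We say that $\Sigma$ is \emph{full} if it lies in no hyperplane through $0$.

Let $e_1$, $e_2=xe_1$ be a local orthonormal frame on $\Sigma$. The span $H$ of $1,x,e_1,e_2$ is a quaternion subalgebra of $\O$. Its orthogonal complement is the normal space $\nu$ of $\Sigma$ in $\Sph^6$. We let $\Pi:\O\rightarrow\nu$ be the orthogonal projection.
\end{dfn}

We have $H\nu\subseteq\nu$ and $\nu\nu\subseteq H$. In particular $L_u$ commutes with $\Pi$ for $u\in H$. Since $\Sigma$ is minimal, $\Delta x=2x$. If $\Sigma$ is not full then, after applying an element of $\G2$, the cone is special Lagrangian in $\C^3\subseteq\R^7$ \cite[$\S$2]{Lotay}. The \emph{Harvey--Lawson cone} is
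$$\{(z_1,z_2,z_3)\in\C^3\,:\,|z_1|=|z_2|=|z_3|,\ z_1z_2z_3\in[0,\infty)\}.$$
A \emph{transverse pair of planes} is a union of two associative planes meeting only at $0$. Such a pair spans a hyperplane, so it is special Lagrangian.

Infinitesimal deformations of $C$ are the normal vector fields in the kernel of the Dirac operator $\sum_{i=1}^3e_i\times\nabla^\perp_{e_i}$, where $e_3$ is the unit radial vector \cite{McLean}.

\begin{dfn}\label{s2dfn2}
Let $\d(\lambda)$ be the dimension of the space of infinitesimal deformations of $C$ whose Euclidean components are homogeneous of degree $\lambda$. The \emph{lower stability index} of $C$ is
$$s(C)=\frac12\,\d(-1)+\sum_{\lambda\in(-1,1)}\d(\lambda)-7.$$
The \emph{stability index} $\sind(C)$ is obtained by adding $\d(1)$ and subtracting the dimensions of the strata, in the moduli space of pseudoholomorphic curves, through the components of $\Sigma$ \cite[$\S$1]{Bera}.
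\end{dfn}

We need only two facts about $\sind(C)$. One is the inequality $\sind(C)\geq s(C)$, proved in \cite[$\S$1]{Bera}. The other is the following.

\begin{thm}[{\cite[Theorem 1.10]{Bera}}]\label{berathm}
A non-planar special Lagrangian cone in $\C^3$ has $\sind(C)\geq1$. Equality holds exactly for the Harvey--Lawson cone and for transverse pairs of planes.
\end{thm}

We also use some classical results on the Laplacian.

\begin{thm}\label{lapthm}
Let $\Sigma$ be a compact connected oriented Riemannian surface of genus $g$, with Laplace eigenvalues $0<\Lambda_1\leq\Lambda_2\leq\cdots$.
\begin{itemize}
\item[\rm(i)] The multiplicity of $\Lambda_1$ is at most $3$ if $g=0$ \cite{Cheng}, and at most $6$ if $g=1$ \cite{Besson}.
\item[\rm(ii)] $\Lambda_1\Area(\Sigma)\leq8\pi\lfloor(g+3)/2\rfloor$ \cite{YangYau,ElSoufi}.
\item[\rm(iii)] $\Lambda_k\Area(\Sigma)\leq c_0(g+k)$ for a universal constant $c_0$ \cite{Hass}.
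\end{itemize}
\end{thm}

\section{The Dirac operator}\label{s3}

From now on $\Sigma$ is the link of an associative cone $C$. We write $\II$ for its second fundamental form in $\Sph^6$, $A_v$ for the shape operator of a normal vector $v$, and $\partial_j$ for the Euclidean derivative along $e_j$.

\begin{dfn}\label{s3dfn1}
For a tangent vector $X$ let $c(X)=L_xL_X$, and put $c_j=c(e_j)$. For $\phi\in C^\infty(\Sigma;\O)$ define
$$U\phi=L_x\phi\qquad\text{and}\qquad D\phi=\phi+\sum_{j=1}^2c_j\partial_j\phi.$$
\end{dfn}

By \eq{cliff}, $U$ and the $c_j$ are skew-symmetric, have square $-1$ and anti-commute with each other. So $D$ is elliptic, it fixes constants, and
\begin{equation}\label{leib}
D(f\phi)=fD\phi+c(\nabla f)\phi,\qquad |(D-1)\phi|^2\leq2|d\phi|^2
\end{equation}
for real functions $f$.

\begin{lem}\label{s3lem1}
\begin{itemize}\item[]
\item[\rm(i)] $D$ is formally self-adjoint and commutes with $\Pi$.
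\item[\rm(ii)] $DU=-UD$.
\item[\rm(iii)] $\Delta(U\phi)=U\Delta\phi+2UD\phi$.
\item[\rm(iv)] $\d(\lambda)$ is the multiplicity of $\lambda+1$ as an eigenvalue of $D$ on $C^\infty(\nu)$.
\end{itemize}
\end{lem}

\begin{proof}
Work at a point where the frame is geodesic, so that $\sum_j\partial_je_j=-2x$. Then
$$\sum_j\partial_jc_j=\sum_jL_{e_j}^2-2L_x^2=0,$$
which gives self-adjointness. If $v\in C^\infty(\nu)$ then $\partial_jv=\nabla_j^\perp v-A_ve_j$. The $H$-component of $\sum_je_j\partial_jv$ is $-\sum_je_j(A_ve_j)$, and this vanishes because $A_v$ is symmetric and trace-free. Thus $D$ preserves $C^\infty(\nu)$. Being self-adjoint, it commutes with $\Pi$.

Since $\sum_jc_jL_{e_j}=-2U$, we have $(D-1)U\phi=-2U\phi-U(D-1)\phi$, which is (ii). For (iii), note that $U(D-1)\phi=-\sum_je_j\partial_j\phi$ and
$$\Delta(x\phi)=2x\phi+x\Delta\phi-2\sum_je_j\partial_j\phi.$$

Finally, the Dirac operator of $C$ sends $r^\lambda v$ to $r^{\lambda-1}(\lambda xv+\sum_je_j\nabla^\perp_jv)$. Left multiplication by $x$ turns this into $r^{\lambda-1}(D-1-\lambda)v$, proving (iv).
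\end{proof}

By (ii) and (iv), $U$ exchanges the $\pm\mu$-eigenspaces of $D$ on $C^\infty(\nu)$, and the eigenvalues in $(-2,2)$ have total multiplicity $2(s(C)+7)$. Fourteen of the eigenvectors come from translations.

\begin{lem}\label{s3lem2}
Suppose that $\Sigma$ is connected and $C$ is not a plane. There are an orthonormal basis $a_1,\ldots,a_7$ of $\R^7$ and numbers $t_i\in(0,1]$ with $\sum_it_i=4$ such that the sections $\psi_i=t_i^{-1/2}\Pi a_i$ are $L^2$-orthonormal and satisfy
$$D\psi_i=\psi_i,\qquad\int\psi_i=\sqrt{t_i}\,a_i.$$
If\/ $\Sigma$ is full then every $t_i<1$.
\end{lem}

\begin{proof}
Take an orthonormal eigenbasis of the symmetric map $\int\Pi$ on $\R^7$, which has trace $4$. Since $\int\langle\Pi a,\Pi b\rangle=\langle(\int\Pi)a,b\rangle$ and $D\Pi a=\Pi Da=\Pi a$, we need only consider the extreme eigenvalues. If $t_i=1$ then $a_i$ is everywhere normal, so $\Sigma$ is not full. If $t_i=0$ then $a_i$ is everywhere tangent to $C$. The function $f=\langle x,a_i\rangle$ is then non-zero and its Hessian is $-f$ times the metric. By Obata's theorem \cite{Obata}, $\Sigma$ has curvature $1$. The Gauss equation gives $\II=0$, so $C$ is a plane.
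\end{proof}

\section{Comparing the spectra}\label{s4}

\subsection{A grading}

The bundle $\Hom(\O,\nu)$ is a sum of eight copies of $\nu$. We give it the Hilbert--Schmidt metric and let $D$ act on its sections by $(D\Phi)(a)=D(\Phi(a))$ for constant $a\in\O$. This multiplies each multiplicity by eight, but it provides extra structure.

\begin{dfn}\label{s4dfn1}
For $\Phi\in\Hom(\O,\nu)$ let
$$W\Phi=-L_x\Phi L_x\qquad\text{and}\qquad V\Phi=-\sum_jL_{e_j}\Phi L_{e_j}.$$
Then $W$ is a symmetric involution and $|V\Phi|\leq2|\Phi|$. We call $\Phi$ \emph{even} if $W\Phi=\Phi$ and \emph{odd} if $W\Phi=-\Phi$.
\end{dfn}

The point is that $D$ is odd up to an error which does not involve $\II$.

\begin{lem}\label{s4lem1}
$DW+WD=V$.
\end{lem}

\begin{proof}
By \eq{leib}, $D(\Phi L_x)=(D\Phi)L_x+\sum_jc_j\Phi L_{e_j}$. Lemma \ref{s3lem1}(ii) now gives
$$DW\Phi=L_xD(\Phi L_x)=L_x(D\Phi)L_x-\sum_jL_{e_j}\Phi L_{e_j},$$
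as required.
\end{proof}

\begin{lem}\label{s4lem2}
Let $f\in C^\infty(\Sigma)$, $v=f\Pi$ and $y=(D-1)v$. Then $y=c(\nabla f)\Pi$, the sections $v$ and $Dy$ are even, and $y$ is odd.
\end{lem}

\begin{proof}
The formula for $y$ follows from \eq{leib} and $D\Pi=\Pi$. As $L_x$ commutes with $\Pi$ and anti-commutes with $c(\nabla f)$, $v$ is even and $y$ is odd. For $X$ tangent to $\Sigma$, \eq{cliff} gives $\sum_jL_{e_j}L_XL_{e_j}=-2L_X+2L_X=0$. Hence $Vy=0$, and Lemma \ref{s4lem1} gives $WDy=-DWy=Dy$.
\end{proof}

\subsection{The main inequality}

Let $\{\xi_k\}$ be an orthonormal basis of $L^2(\nu)$ with $D\xi_k=\mu_k\xi_k$. Define
\begin{equation}\label{Fdef}
F(\mu)=\frac{(4-\mu^2)\big((\mu-8)^2+4\big)}{5(\mu^2+16)}.
\end{equation}
Then $F$ is positive on $(-2,2)$ and non-positive elsewhere. Moreover,
\begin{equation}\label{Fvals}
F(-1)=3,\qquad F(1)=\frac{159}{85},\qquad
F(\mu)+F(-\mu)=\frac{2(4-\mu^2)(\mu^2+68)}{5(\mu^2+16)}\leq\frac{34}{5}.
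\end{equation}

\begin{prop}\label{s4prop1}
Let $f\in C^\infty(\Sigma)$ satisfy $\int f^2=1$, and let $\Lambda=\int|\nabla f|^2$. Then
$$\sum_kF(\mu_k)\left|\int f\xi_k\right|^2\geq4+\frac{148}{85}(2-\Lambda).$$
\end{prop}

\begin{proof}
Use the notation of Lemma \ref{s4lem2}. Since $\langle v(a),\xi_k\rangle_{L^2}=\langle a,\int f\xi_k\rangle$, the spectral measure of $v$ for $D$ is
$$m=\sum_k\left|\int f\xi_k\right|^2\delta_{\mu_k}.$$
All its moments are finite because $v$ is smooth. We have $\|v\|^2=4$ and $\|y\|^2=4\Lambda$, while $\langle v,y\rangle=\langle y,Dy\rangle=0$ by parity. So the integrals against $m$ of
$$1,\qquad\mu-1,\qquad(\mu-1)^2,\qquad\mu(\mu-1)^2$$
are $4$, $0$, $4\Lambda$ and $0$ respectively. Put $Q(\mu)=(\mu-2)(\mu+1)$. Since
$$(\mu-2)Q=\mu(\mu-1)^2-(\mu-1)^2-3(\mu-1)+2,$$
we find that
\begin{equation}\label{moments}
\int(4-\mu^2)\,dm=4(3-\Lambda),\qquad\int(\mu-2)Q\,dm=-\int Q\,dm=4(2-\Lambda).
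\end{equation}

The section $w=Q(D)v=Dy-2v$ is even. Complexify and let $u=(D-4i)^{-1}w$. Since $Ww=w$, and both $\langle u,u\rangle$ and $\langle Wu,u\rangle$ are real,
$$\langle u,Du\rangle={\rm Re}\,\langle u,w\rangle={\rm Re}\,\langle Wu,w\rangle={\rm Re}\,\langle Wu,Du\rangle=\frac12\langle u,Vu\rangle\leq\|u\|^2.$$
In terms of $m$, this says that
$$\int\frac{(\mu-1)Q^2}{\mu^2+16}\,dm\leq0.$$
Now $(\mu-1)Q=(\mu-2)\big((\mu^2+16)-17\big)$, so \eq{moments} gives
\begin{equation}\label{resolv}
\int\frac{(\mu-2)Q}{\mu^2+16}\,dm\geq\frac1{17}\int(\mu-2)Q\,dm=\frac4{17}(2-\Lambda).
\end{equation}
Expanding \eq{Fdef} shows that
$$F=4-\mu^2+\frac45\,Q+\frac{4(\mu-2)Q}{\mu^2+16}.$$
By \eq{moments} and \eq{resolv}, $\int F\,dm\geq4+(4-\frac{16}{5}+\frac{16}{17})(2-\Lambda)$, as claimed.
\end{proof}

\section{The stability index}\label{s5}

\subsection{Counting eigenvalues}

Until $\S$\ref{s5subs3} we suppose that $\Sigma$ is connected and $C$ is not a plane. We sum Proposition \ref{s4prop1} over Laplace eigenfunctions and separate the contribution of the translations.

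\begin{prop}\label{s5prop1}
Let $f_1,\ldots,f_n$ be orthonormal eigenfunctions of $\Delta$ with eigenvalues $2-\delta_1,\ldots,2-\delta_n$ in $(0,2]$. Let $P$ be the orthogonal projection onto their span, acting componentwise on $\O$-valued functions. In the notation of Lemma \ref{s3lem2}, put
$$\alpha=\sum_{i=1}^7\|P\psi_i\|^2\qquad\text{and}\qquad\beta=\sum_{i=1}^7\|PU\psi_i\|^2.$$
Then $\alpha\leq3$, $\beta\leq7$ and
\begin{equation}\label{count}
4n+\frac{148}{85}\sum_{l=1}^n\delta_l\leq3\beta+\frac{159}{85}\,\alpha+\frac{34}{5}\,s(C).
\end{equation}
\end{prop}

\begin{proof}
Clearly $\beta\leq7$. As $P$ annihilates constants, $\|P\psi_i\|^2\leq1-t_i$, so $\alpha\leq3$.

By Proposition \ref{s4prop1}, the left-hand side of \eq{count} is at most $\sum_kF(\mu_k)\|P\xi_k\|^2$. The terms with $|\mu_k|\geq2$ are non-positive. We may choose the other $\xi_k$ to be the $\psi_i$, the $U\psi_i$, and $s(C)$ further pairs $\xi,U\xi$ with eigenvalues $\mu,-\mu$. This includes $\mu=0$, since $U$ is an orthogonal complex structure on $\Ker D$. Each further pair contributes at most $F(\mu)+F(-\mu)$, and we conclude by \eq{Fvals}.
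\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Use all the eigenvalues in $(0,2]$ in \eq{count}. This gives $4n\leq21+\frac{477}{85}+\frac{34}{5}s(C)$, so
$$\sind(C)\geq s(C)\geq\frac{340n-2262}{578}>\frac{10n-67}{17}.$$
Since $\Lambda_{n+1}>2$, Theorem \ref{lapthm}(iii) gives $2\Area(\Sigma)<c_0(g+n+1)$. The area bound follows, as $s(C)\geq0$ by Lemma \ref{s3lem2}.
\end{proof}

\subsection{Full links}

If $\Sigma$ is full, the linear functions span a 7-dimensional space of eigenfunctions with eigenvalue $2$. We first use these alone.

\begin{prop}\label{s5prop2}
Suppose that $\Sigma$ is full and that every homogeneous cubic polynomial integrates to zero over $\Sigma$. Then $s(C)\geq2$.
\end{prop}

\begin{proof}
Write $x_a=\langle x,a\rangle$ for $a\in\R^7$. Then
$$\langle\Pi a,b\rangle=\langle a,b\rangle-x_ax_b-\langle\nabla x_a,\nabla x_b\rangle,\qquad
\Delta(x_ax_b)=4x_ax_b-2\langle\nabla x_a,\nabla x_b\rangle.$$
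Let $f$ be linear. Integrating the second identity against $f$ gives $\int f\langle\nabla x_a,\nabla x_b\rangle=\int fx_ax_b$. As $\int f=0$, we obtain
$$\int f\langle\Pi a,b\rangle=-2\int fx_ax_b=0.$$
So $\alpha=0$ when $P$ is the projection onto the linear functions. Then \eq{count} gives $28\leq21+\frac{34}{5}s(C)$, whence $s(C)>1$.
\end{proof}

With an eighth eigenfunction, the bounds $\alpha\leq3$ and $\beta\leq7$ are not quite enough. The next lemma shows that they cannot both be nearly attained, unless one of the Laplace eigenvalues is well below $2$.

\begin{lem}\label{s5lem1}
Let $P$ be the orthogonal projection onto a span of eigenfunctions of $\Delta$ with eigenvalues in $[2-\delta,2]$. Let $\chi\in C^\infty(\Sigma;\O)$ satisfy $D\chi=\chi$ and $\|\chi\|=1$, and put
$$p=\|(1-P)\chi\|^2,\qquad q=\|(1-P)U\chi\|^2.$$
Then $\sqrt{1-q}\leq\frac12\delta+\sqrt{p(1+8q)}$.
\end{lem}

\begin{proof}
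Let $\theta=U\chi$, so that $D\theta=-\theta$. Let $\ell=P\theta$ and $b=1-q$, so that $b=\|\ell\|^2=\langle\ell,\theta\rangle$. We may assume $b>0$. The function $Z=UD\ell$ satisfies
\begin{equation}\label{Z1}
\langle Z,\chi\rangle=-\langle D\ell,\theta\rangle=b.
\end{equation}

Let $\Delta'=\Delta-2+\frac12\delta$, which has norm at most $\frac12\delta$ on the range of $P$. By Lemma \ref{s3lem1}(iii), $2Z=\Delta'U\ell-U\Delta'\ell$. Hence
\begin{equation}\label{Z2}
\langle Z,P\chi\rangle=\frac12\langle U\ell,\Delta'P\chi\rangle-\frac12\langle U\Delta'\ell,P\chi\rangle\leq\frac{\delta}{2}\sqrt b.
\end{equation}

Next write $\ell=b\theta+\rho$, where $\rho\perp\theta$ and $\|\rho\|^2=bq$. As $\theta$ is an eigenvector, $D\rho\perp\theta$ also. By \eq{leib},
$$4b^2+\|(D-1)\rho\|^2=\|(D-1)\ell\|^2\leq2\|d\ell\|^2\leq4b.$$
Thus $\|(D-1)\rho\|\leq2\|\rho\|$, so $\|D\rho\|\leq3\|\rho\|$ and
\begin{equation}\label{Z3}
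\|Z\|^2=b^2+\|D\rho\|^2\leq b^2+9bq=b(1+8q).
\end{equation}
Splitting $\chi=P\chi+(1-P)\chi$ in \eq{Z1} and using \eq{Z2} and \eq{Z3}, we get $b\leq\frac12\delta\sqrt b+\sqrt{pb(1+8q)}$. Now divide by $\sqrt b$.
\end{proof}

\begin{prop}\label{s5prop3}
Suppose that $\Sigma$ is full and that $\Delta$ has at least eight eigenvalues in $(0,2]$. Then $s(C)\geq2$.
\end{prop}

\begin{proof}
Suppose that $s(C)\leq1$. Let $P$ be the projection onto the span of the linear functions and one further eigenfunction, orthogonal to them, with eigenvalue $2-\delta\in(0,2]$. By Lemma \ref{s3lem2} we may write
$$\psi_i=\sqrt{t_i}\,a_i+\sqrt{1-t_i}\,\chi_i,$$
where $\chi_i$ has mean zero, $\|\chi_i\|=1$ and $D\chi_i=\chi_i$. Let $p_i$ and $q_i$ be the numbers attached to $\chi_i$ in Lemma \ref{s5lem1}. We have $Pa_i=0$, and $PUa_i=Ua_i$ because the components of $Ua_i$ are linear. Therefore
$$\alpha=3-\sum_i(1-t_i)p_i,\qquad\beta=7-\sum_i(1-t_i)q_i.$$
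Substituting in \eq{count} with $n=8$, and multiplying by $85$, we obtain
$$\sum_i(1-t_i)(255q_i+159p_i)\leq120-148\delta.$$
In particular $\frac12\delta\leq\frac{15}{37}<0.406$. Since $\sum_i(1-t_i)=3$, one of the pairs $(p,q)=(p_i,q_i)$ satisfies $255q+159p\leq40$. For this pair,
$$\sqrt{1-q}\geq\sqrt{215/255}>0.918.$$
On the other hand,
$$159\,p(1+8q)\leq(40-255q)(1+8q)=40+65q-2040q^2<41,$$
so $\sqrt{p(1+8q)}<0.508$. As $0.406+0.508<0.918$, this contradicts Lemma \ref{s5lem1}.
\end{proof}

\subsection{The classification}\label{s5subs3}

\begin{proof}[Proof of Theorem \ref{thm1}]
We have $s(C)\leq\sind(C)\leq1$. The quantity $s(C)+7$ is additive over the components of $\Sigma$. By considering translations, a planar component contributes at least $4$, and by Lemma \ref{s3lem2} any other component contributes at least $7$. So if $\Sigma$ is disconnected, then $C$ is a union of two planes. These meet only at $0$ because $\Sigma$ is embedded.

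If $\Sigma$ is connected but not full, then $C$ is special Lagrangian, and it is the Harvey--Lawson cone by Theorem \ref{berathm}. Otherwise (i) holds. Proposition \ref{s5prop3} then shows that the linear functions are the only eigenfunctions with eigenvalue in $(0,2]$, which is (ii). Proposition \ref{s5prop2} gives (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
In case (a), condition (ii) fails by Theorem \ref{lapthm}(i). In case (b), condition (iii) fails because cubics are odd, and the Harvey--Lawson cone is not invariant under $-1$. In case (c), $\Lambda_1<2$ by Theorem \ref{lapthm}(ii), so condition (ii) fails. Planes and the Harvey--Lawson cone, whose links have areas $4\pi$ and $4\pi^2/\sqrt3$, do not satisfy the hypothesis of (c).
\end{proof}

\section{Negative rates}\label{s6}

Here we apply index theory to the grading of $\S$\ref{s4}.

\begin{lem}\label{s6lem1}
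There is a non-zero odd section $\Phi$ of $\Hom(\O,\nu)$ such that $D\Phi$ is also odd.
\end{lem}

\begin{proof}
Let $B$ send an even section to the odd part of its image under $D$. The symbol of $D$ anti-commutes with $W$, so $B$ is elliptic. Its formal adjoint $B^*$ sends an odd section to the even part of its image under $D$.

Choose a smooth homotopy $x_t:\Sigma\rightarrow\Sph^6$ from $x$ to a constant $a$. The involutions $\Phi\mapsto-L_x\Phi L_{x_t}$ define in the same way a homotopy of elliptic operators starting at $B$. Let $a'\in\Sph^6$ be orthogonal to $a$. The map $\Phi\mapsto\Phi L_{a'}$ commutes with $D$ and anti-commutes with the final involution. It therefore identifies the final operator with its adjoint. Hence $B$ has index zero.

Now $\Pi$ is even and $D\Pi=\Pi$, so $\Pi\in\Ker B$. It follows that $\Ker B^*\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
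The spectrum of $D$ on $C^\infty(\nu)$ is symmetric, so it suffices to find an eigenvalue in $(-1,1)$. Suppose there is none, and take $\Phi$ as in Lemma \ref{s6lem1}. By Lemma \ref{s4lem1}, $2D\Phi=-V\Phi$, so $\|D\Phi\|\leq\|\Phi\|$. This forces $D^2\Phi=\Phi$. Hence one of the odd sections $\Phi\pm D\Phi$ is a non-zero eigenvector. Composing on the left with $L_x$ preserves parity and reverses the eigenvalue, so we may assume that $D\Phi=\Phi$.

Then $2\Phi=\sum_jL_{e_j}\Phi L_{e_j}$ at each point. Both summands have norm $|\Phi|$, so both equal $\Phi$. As $\Phi$ is odd, we conclude that
$$\Phi L_u=-L_u\Phi\qquad\text{for }u=x,e_1,e_2.$$
The product $L_xL_{e_1}L_{e_2}$ is $-1$ on $H$ and $+1$ on $\nu$, and $\Phi$ anti-commutes with it. So $\Phi$ vanishes on $\nu$. Putting $\kappa=\Phi(1)$, we obtain
$$\Phi(a)=-(a-\Pi a)\kappa\qquad\text{for }a\in\R^7.$$
In particular $\kappa$ is not identically zero. Also $D\kappa=\kappa$, that is, $\sum_jL_{e_j}\nabla_j^\perp\kappa=0$.

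Fix a point, and let $a$ be the value of $e_k$ there. At this point $\partial_j(a-\Pi a)$ is normal, so its product with $\kappa$ lies in $H$. The normal part of the equation $(D-1)\Phi(a)=0$ therefore gives
$$0=\sum_jL_{e_j}L_{e_k}\nabla_j^\perp\kappa=-2\nabla_k^\perp\kappa.$$
Thus $\kappa$ is parallel in $\nu$. Let $J$ be the restriction of $L_x$ to $T\Sigma$. Differentiating $xY$ for a tangent field $Y$ shows that $\II(X,JY)=x\,\II(X,Y)$, and hence $A_{x\kappa}=JA_\kappa$. The Ricci equation gives $0=[A_\kappa,A_{x\kappa}]=-2JA_\kappa^2$. So $A_\kappa=0$, and $\kappa$ is a constant vector orthogonal to $\Sigma$.

It follows that $C$ is special Lagrangian. A special Lagrangian cone in $\C^3$ with link of genus zero is a plane \cite[Theorem B]{Haskins1}, so $\Sigma$ carries a non-zero vector field $X$ dual to a harmonic 1-form. We have
$$\partial_jX=\nabla_jX-\langle X,e_j\rangle x+\II(e_j,X),$$
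and $\sum_jL_{e_j}L_{\nabla_jX}=0$ by harmonicity. The section $X\kappa$ is normal, so $D(X\kappa)$ is normal and the terms involving $\II$ do not contribute to it. Thus
$$D(X\kappa)=X\kappa-L_xL_XL_x\kappa=0.$$
So $0$ is an eigenvalue, which is a contradiction.
\end{proof}

\section{Examples}\label{s7}

\subsection{Torus cones}

There are many associative $T^2$-cones which are not special Lagrangian, including the ${\rm U}(1)$-invariant cones discussed in \cite[$\S$7]{Lotay}. Whenever the link is embedded, Corollary \ref{cor1}(a) shows that such a cone has stability index at least two. By Theorem \ref{thm2}, the index of a $T^2$-cone grows at least linearly with the area of its link.

The Harvey--Lawson cone shows why the linear functions alone do not suffice. Its link has $n=6$, and there is exactly one pair $\xi,U\xi$ besides those from translations. It comes from the harmonic 1-forms on the torus, and both sections are restrictions of linear vector fields. The pair therefore contributes the full amount $\frac{34}{5}$ to \eq{count}. A cone satisfying conditions (i)--(iii) of Theorem \ref{thm1} would have to balance \eq{count} with one such pair and $n=7$.

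\subsection{The Bor\r{u}vka sphere}

This link has constant curvature $\frac16$, so $n=3+5+7=15$ and Theorem \ref{thm2} gives $\sind(C)\geq5$. The true value of $s(C)$ is $30$ \cite{Ball}, so we do not expect the constants in Theorem \ref{thm2} to be sharp.

\end{document}
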